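# Semiclassical resonances at a conical crossing, and a non-trapping condition for arbitrary energy-level crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a semiclassical Schrödinger operator with an $N\times N$ Hermitian potential in $\mathbb R^d$. We attach to it a trapped set, defined whatever the crossings of its eigenvalues are, and we prove the absence of resonances near any energy where this set is empty. We then describe the resonances at the lowest energy of a conical crossing, when the crossing point is the only trapped point. In a neighborhood of size $h^{2/3}$ of this level, they gather along horizontal half-lines starting from the resonances of a linear model. They obey a Weyl law along these half-lines, and their widths are exactly of order $h^{2/3}$. No symmetry and no smallness of the coupling is assumed.

## 1. Introduction

This article is about the resonances of the matrix Schrödinger operator

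$$P=-h^2\Delta+V(x)+hU\qquad\text{on }L^2(\mathbb R^d;\mathbb C^N),\tag{1.1}$$

as $h\to0^+$. Here $V$ is Hermitian and $U$ is a symmetric first order semiclassical differential operator. In the Born–Oppenheimer approximation, the eigenvalues of $V(x)$ are the electronic levels of a molecule, and the widths of the resonances are its decay rates. The main question is how the crossings of the levels affect these widths.

The question is well understood for $d=1$ and a diagonal $2\times2$ potential. Fujiié, Martinez and Watanabe computed the widths at and above a transversal crossing [FMW1, FMW2]. Assal, Fujiié and Higuchi did so for tangential crossings [AFH1, AFH2]. In higher dimension, the exponentially small widths below the crossing level were studied in [GM, MS]. In all these works the levels are smooth functions and the transitions between them are weak.

The generic crossings of a polyatomic molecule are different. They are conical: the levels meet on a submanifold of codimension at least two, they are not differentiable there, and the transitions are of order one. The scalar theory of resonances starts from two theorems, and neither has a general counterpart for such systems.

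The first says that there is no resonance near a non-trapping energy [HS, Ma1]. For systems, resolvent bounds on the real axis were obtained for particular types of crossings in [Je, FR, DFJ]. Resonance-free domains were obtained in [Hi] in dimension one, and in [As] under a non-trapping hypothesis formulated with an escape function (see also [ADF]).

The second describes the resonances created by a non-degenerate equilibrium [Sj, BCD]. At a conical crossing, Nédélec proved lower bounds on the number of resonances [Ne1, Ne2]. Fujiié, Lasser and Nédélec obtained their asymptotics for the rotation invariant linear potential in the plane, by separation of variables [FLN]. To our knowledge, no asymptotic formula was known for a general potential.

In the present article we prove both theorems for systems. Theorem 1 gives a purely dynamical condition for the absence of resonances, for all $d$ and $N$ and with no hypothesis on the crossings. Theorem 2 treats the crossing level, which is the subject of [FMW1, AFH2], for conical crossings in every dimension. The resonances near this level $E_0$ are approximated by

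$$E_0+h^{2/3}\mu+h\sum_j\omega_j(2\alpha_j+1),\qquad\alpha_j\in\mathbb N=\{0,1,\dots\}.$$

The $\omega_j$ are the vibration frequencies along the crossing manifold, and $\mu$ is a resonance of the potential linearized in the normal directions. Theorem 3 shows that $\mu$ is never real. Thus no state of the upper cone near this level lives longer than the natural time scale of the cone. For real $2\times2$ systems we obtain a dichotomy (Corollary 2.1). A sloped cone produces no resonance in a fixed disc, while a peaked cone produces about $h^{-(d-2)/3}$ resonances of width of order $h^{2/3}$.

The classical dynamics is given by a differential inclusion, in which the force at a crossing is any mean value of $-\nabla V$ over the degenerate eigenspace. Such generalized bicharacteristics are known from the propagation of singularities for symmetric systems [Iv]. A duality argument in the spirit of Sullivan [Su] shows that a scalar escape function exists exactly when no trajectory of the inclusion is bounded. With this function, the weighted estimates of [HS, Ma1, Ma2, SZ1] apply without any diagonalization of $V$. At the crossing level, we deform the operator only in the directions normal to the crossing manifold. The vibrations along it then remain self-adjoint, which gives the band structure and allows us to count the resonances.

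The results are stated in Section 2. Section 3 is devoted to the escape function, Section 4 to the proof of Theorem 1, and Section 5 to the proof of Theorem 2. The linear model is studied in Appendix A, and a counting lemma is proved in Appendix B.

## 2. Assumptions and results

Fix $E_0\in\mathbb R$, and write $U=r_0(x)+\frac12\sum_j(r_j(x)hD_j+hD_jr_j(x))$. The coefficients $r_j$ may depend on $h$, with uniform bounds. Let $\mathcal S=\{x\in\mathbb C^d;\ |\operatorname{Im}x|<\delta_0\langle\operatorname{Re}x\rangle\}$.

**Assumption 1.** The matrices $V,r_0,\dots,r_d$ are smooth and Hermitian on $\mathbb R^d$. They extend to bounded holomorphic functions in $\mathcal S\cap\{|\operatorname{Re}x|>R_0\}$ for some $R_0$. Moreover,
$$\lim_{|x|\to\infty}x\cdot\nabla V(x)=0,\qquad\liminf_{|x|\to\infty}\operatorname{dist}(E_0,\operatorname{Sp}V(x))>0 .$$

We speak of the *analytic case* when the coefficients are bounded and holomorphic in the whole of $\mathcal S$. This contains the operators of [AFH2].

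Resonances are defined by complex distortion [Hu, Ne1]. Let $b$ be a smooth real vector field which vanishes for $|x|\le R_0+1$ and equals $x$ for large $|x|$. In the analytic case we may instead take $b(x)=x+e^{-x^2}q(x)$ with a real polynomial map $q$. Let $P_\theta$ be the operator obtained from $P$ by the substitution $x\mapsto x+i\theta b(x)$, with $\theta>0$ small. Then $P_\theta-z:H^2\to L^2$ is Fredholm of index zero for $|\operatorname{Re}z-E_0|<c$, $\operatorname{Im}z>-c\theta$. The eigenvalues of $P_\theta$ in this region do not depend on $b$ and $\theta$, and they are the resonances of $P$. We count them with algebraic multiplicity.

Let $p(x,\xi)=\xi^2+V(x)$ and $\Gamma=\{\det(p-E_0)=0\}$. For $\rho=(x,\xi)\in\Gamma$, we set

$$F(\rho)=\Big\{\big(2\xi,\,-\operatorname{tr}(\varrho\,\nabla V(x))\big);\ \varrho\ge0,\ \operatorname{tr}\varrho=1,\ (p(\rho)-E_0)\varrho=0\Big\},\tag{2.1}$$

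where $\varrho$ runs over $N\times N$ matrices. A *generalized trajectory* is a locally Lipschitz curve in $\Gamma$ such that $\dot\rho(t)\in F(\rho(t))$ for almost every $t$. Away from the crossings, it is a Hamiltonian trajectory of an eigenvalue of $p$. At a crossing it may change level, or slide along the crossing set. The *trapped set* $K$ is the union of the bounded generalized trajectories defined on all of $\mathbb R$.

**Theorem 1.** *Suppose Assumption 1 and $K=\emptyset$.*

*(a) For every $\chi\in C_0^\infty(\mathbb R^d)$ there exist $\delta,C>0$ with the following property. For every $M>0$ and $h$ small enough, $P$ has no resonance in the region $|\operatorname{Re}z-E_0|\le\delta$, $-Mh\log(1/h)\le\operatorname{Im}z\le0$. In this region, the continuation of the resolvent satisfies*
$$\|\chi(P-z)^{-1}\chi\|\le Ch^{-1}e^{C|\operatorname{Im}z|/h}.$$

*(b) In the analytic case, there exists $\delta>0$ such that $P$ has no resonance in the disc $|z-E_0|\le\delta$ for $h$ small enough.*

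We now turn to the crossing level. Suppose that we are in the analytic case and that $E_0$ is an eigenvalue of $V(0)$ of multiplicity $m\ge2$. Near $x=0$ there is an analytic unitary matrix $\Phi(x)$ such that
$$\Phi^*V\Phi=\operatorname{diag}(V_\flat,V_\perp),$$
where $V_\flat$ has size $m$, $V_\flat(0)=E_0$, and $V_\perp(0)-E_0$ is invertible.

**Assumption 2.** There is an analytic submanifold $\Sigma\ni0$ of codimension $k\ge1$ on which $V_\flat=\lambda\,\mathrm{Id}$ is scalar, and $\lambda|_\Sigma$ has a non-degenerate minimum at $0$. For every normal vector $x'\ne0$ to $\Sigma$ at $0$, the matrix $A(x'):=dV_\flat(0)x'$ is invertible.

**Assumption 3.** $K=\{\rho_0\}$, where $\rho_0=(0,0)$.

Put $n=d-k$, and let $2\omega_1^2,\dots,2\omega_n^2$ be the eigenvalues of the Hessian of $\lambda|_\Sigma$ at $0$, with $\omega_j>0$. The case $n=0$ of an isolated crossing point is allowed. The linear model and its dilations are

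$$H=-\Delta+A(x'),\qquad H_s=-e^{-2s}\Delta+e^sA(x')\qquad\text{on }L^2(\mathbb R^k;\mathbb C^m).$$

For $0<\operatorname{Im}s<\pi/3$, the operator $H_s$ has compact resolvent, and its spectrum does not depend on $s$ (Appendix A). We denote this spectrum by $\operatorname{Res}(H)$, and we set

$$\mathcal L_h=\Big\{E_0+h^{2/3}\mu+h\sum_{j=1}^n\omega_j(2\alpha_j+1);\ \mu\in\operatorname{Res}(H),\ \alpha\in\mathbb N^n\Big\},$$

with multiplicities. The following is our main result.

**Theorem 2.** *Suppose Assumptions 1, 2 and 3 in the analytic case, and let $R>0$. There exist $\delta\in(0,1/3]$ and $C,c>0$ such that the following holds for $h$ small enough. One can take $\delta=1/3$ if the eigenvalues of $H_s$ are semisimple.*

*(i) Every resonance $z$ with $|z-E_0|\le Rh^{2/3}$ satisfies*
$$\operatorname{dist}(z,\mathcal L_h)\le Ch^{2/3+\delta},\qquad\operatorname{Im}z\le-ch^{2/3}.$$

*(ii) Let $\mathcal R=[a_1,a_2]+i[b_1,b_2]$ be a fixed rectangle in the open disc of radius $R$, with $b_1,b_2\notin\operatorname{Im}\operatorname{Res}(H)$. If $n\ge1$, the number of resonances in $E_0+h^{2/3}\mathcal R$ is*
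$$\frac{h^{-n/3}}{2^n\,n!\,\omega_1\cdots\omega_n}\sum_{\substack{\mu\in\operatorname{Res}(H)\\ b_1<\operatorname{Im}\mu<b_2}}\Big[(a_2-\operatorname{Re}\mu)_+^n-(a_1-\operatorname{Re}\mu)_+^n\Big]+O(h^{\delta-n/3}).$$
*If $n=0$ and $\partial\mathcal R\cap\operatorname{Res}(H)=\emptyset$, it is the number of points of $\operatorname{Res}(H)$ in $\mathcal R$.*

*(iii) Suppose that $r_0(0)=0$. Let $\mu\in\operatorname{Res}(H)$ be semisimple, and suppose that it lies on no half-line $\mu'+(0,\infty)$ with $\mu'\in\operatorname{Res}(H)$. Let $L>0$ be different from all the numbers $\sum_j\omega_j(2\alpha_j+1)$. Then in the disc $|z-E_0-h^{2/3}\mu|\le Lh$ there is a bijection $z_h$ from $\mathcal L_h$ onto the set of resonances, with multiplicities, such that*
$$z_h(\zeta)=\zeta+O(h^{7/6}).$$

The width estimate in (i), and the existence of resonances, come from the next result.

**Theorem 3.** *Let $A$ be a linear Hermitian matrix function on $\mathbb R^k$, invertible outside $0$.*

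*(a) Every $\mu\in\operatorname{Res}(H)$ satisfies $\operatorname{Im}\mu<0$ and $-2\pi/3\le\arg\mu<0$.*

*(b) If $k$ is even, the number of $\mu\in\operatorname{Res}(H)$ with $|\mu|\le r$ lies between $cr^{3k/2}$ and $Cr^{3k/2}$ for large $r$.*

Consider in particular a real two-level system $V=v_0+v_1\sigma_3+v_2\sigma_1$, where $\sigma_1,\sigma_3$ are the real Pauli matrices. Suppose that $v_1$ and $v_2$ vanish at $0$ with independent differentials. Suppose also that $v_0$ has a non-degenerate minimum $E_0$ at $0$ on $\Sigma=\{v_1=v_2=0\}$. Then $dv_0=t_1dv_1+t_2dv_2$ at $0$ for some $t\in\mathbb R^2$. The cone is called *peaked* if $|t|<1$ and *sloped* if $|t|>1$.

**Corollary 2.1.** *In this situation, suppose Assumption 1 in the analytic case, and $K\subset\{\rho_0\}$. If the cone is sloped, a fixed disc around $E_0$ contains no resonance for small $h$. If it is peaked and $R$ is large, the number of resonances with $|z-E_0|\le Rh^{2/3}$ is of exact order $h^{-(d-2)/3}$, and their widths are all of exact order $h^{2/3}$.*

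*Proof.* We have $0\in F(\rho_0)$ if and only if some $\varrho$ satisfies $\operatorname{tr}(\varrho\sigma_3)=-t_1$ and $\operatorname{tr}(\varrho\sigma_1)=-t_2$, that is, if and only if $|t|\le1$. So Theorem 1 applies when $|t|>1$. With $u=(dv_1x',dv_2x')$, we have $\det A(x')=(t\cdot u)^2-|u|^2$. So Theorems 2 and 3 apply with $k=2$ when $|t|<1$. ∎

**Remark 2.2.** Here is an example in any dimension $d\ge2$. Write $x=(x',x'')\in\mathbb R^2\times\mathbb R^{d-2}$, and take $E_0=0$ and
$$V=f(W),\qquad f(\tau)=\tau(1+\tau^2)^{-1/2},\qquad W=x_1\sigma_3+x_2\sigma_1+|x''|^2-|x|^4.$$
Assumptions 1 and 2 hold, and $0\in F(\rho_0)$. Let $G=x'\cdot\xi'+\frac13x''\cdot\xi''$. A unit vector of $\ker p(x,\xi)$ is an eigenvector of $W$ with an eigenvalue $\tau\le0$. The mean value of $(x'\cdot\partial_{x'}+\frac13x''\cdot\partial_{x''})W$ in this vector is at most $\tau-|x|^4/3$. Hence $\dot G\ge\frac23\xi^2+\frac13f'(\tau)|x|^4$ along generalized trajectories. A bounded trajectory therefore tends to $\rho_0$ in both time directions, and $G$ vanishes along it. So it is constant, and Assumption 3 holds.

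**Remark 2.3.** We indicate what is not proved here. The condition $K=\emptyset$ is equivalent to the existence of a scalar escape function (Proposition 3.1), but it is not necessary for the absence of resonances, as decoupled systems show. For the bound on the real axis alone, weaker conditions suffice at smooth crossings [Je, DFJ]. However, broken closed trajectories can create resonances at depth $h\log(1/h)$ [Hi], so they cannot be ignored in Theorem 1. For odd $k$ we do not prove that $\operatorname{Res}(H)$ is non-empty. Finally, Assumption 3 excludes a second trapped region at the same energy, such as the well of [AFH2].

## 3. Construction of an escape function

For a scalar function $G$, the matrix $\{p,G\}=2\xi\cdot\partial_xG-\partial_xV\cdot\partial_\xi G$ is Hermitian. If $X\in F(\rho)$ corresponds to $\varrho$ in (2.1), then $dG(\rho)X=\operatorname{tr}(\varrho\{p,G\})$. The map $F$ has a closed graph and compact convex values. In particular, locally uniform limits of generalized trajectories are generalized trajectories.

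Put $G_0=b(x)\cdot\xi$. On $\Gamma$, the variable $\xi$ is bounded. By Assumption 1, it is also bounded away from $0$ for large $|x|$. Since $\nabla V=O(|x|^{-1})$ and $x\cdot\nabla V\to0$, there are $R_1,c>0$ such that

$$dG_0\,X\ge c,\qquad d(x\cdot\xi)\,X\ge c\qquad\text{for }\rho\in\Gamma,\ |x|\ge R_1,\ X\in F(\rho).\tag{3.1}$$

We denote by $B(r)$ the open ball of radius $r$ centered at $\rho_0$.

**Proposition 3.1.** *(a) One has $K=\emptyset$ if and only if there exist a real $g\in C_0^\infty(\mathbb R^{2d})$ and $c,C>0$ such that $G=G_0+g$ satisfies*
$$\{p,G\}+C(p-E_0)^2\ge c\tag{3.2}$$
*on $\mathbb R^{2d}$.*

*(b) Suppose that $K=\{\rho_0\}$, and that $dG_0X>0$ for $\rho\in\Gamma\cap B(r_1)\setminus\{\rho_0\}$ and $X\in F(\rho)$. Then there exist $r_2\in(0,r_1)$ and a real $g\in C_0^\infty$, vanishing on $B(r_2)$, such that (3.2) holds outside $B(r_2)$.*

We shall use the viability theorem [Au, Chapter 3] in the following form. Let $S$ be a compact set, and let $F$ be upper semicontinuous on $S$ with non-empty compact convex values. Suppose that $\min_{X\in F(\rho)}df(\rho)X\le0$ whenever $f\in C^1$ and $f|_S$ has a local maximum at $\rho$. Then every point of $S$ is the origin of a solution of $\dot\rho\in F(\rho)$ that stays in $S$ for all $t\ge0$.

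*Proof.* If (3.2) holds everywhere, then $\dot G\ge c$ along every generalized trajectory, so that $K=\emptyset$. We prove the remaining statements together. In case (a), we put $B=\emptyset$.

In case (b), we take $R_1>r_1$ and put $B=B(r_2)$, where $r_2$ is chosen as follows. Consider the generalized trajectories in $\{|x|\le R_1\}$ which are defined on a closed interval, possibly unbounded, and whose endpoints (if any) lie in $\overline B$. We claim that they all stay in $B(r_1)$ when $r_2$ is small. Otherwise we let $r_2\to0$, and we choose the origin of time so that $\rho(0)\notin B(r_1)$. Ascoli's theorem gives a limit trajectory whose endpoints, if any, are at $\rho_0$. We extend it by the constant trajectory $\rho_0$. This gives a point of $K$ outside $B(r_1)$, which is impossible.

Let $\mathcal X=\{(\rho,X);\ \rho\in\Gamma\setminus B,\ X\in F(\rho)\}$ and $O=\mathbb R^{2d}\setminus\overline B$. We show that

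$$\inf_{\mathcal X}\,d(G_0+g)X>0\qquad\text{for some real }g\in C_0^\infty(O).\tag{3.3}$$

Suppose not. In the space of bounded continuous functions on $\mathcal X$, the affine space of the functions $d(G_0+g)X$ then misses the open cone of functions with positive infimum. By the Hahn–Banach theorem, there is a positive linear form $\ell$ such that
$$\ell(1)=1,\qquad\ell(dG_0X)\le0,\qquad\ell(dg\,X)=0\quad(g\in C_0^\infty(O)).$$
On compactly supported functions, $\ell$ is given by a finite measure $\nu$. Thus $\int dg\,X\,d\nu=0$ for every $g\in C_0^1(O)$. Let $S$ be the projection of $\operatorname{supp}\nu$ on the $\rho$ variable.

We first show that $S\subset\{|x|\le R_1\}$. Let $\varphi$ be a smooth non-decreasing function, equal to $0$ on $[0,R_1]$, positive beyond $R_1$, and equal to $1$ near infinity. We test $\nu$ with $(x\cdot\xi)\varphi(|x|)\chi(x/L)$, where $\chi$ is a cutoff equal to $1$ near $0$. A cutoff in $\xi$ away from $\Gamma$ is understood. The integrand is bounded uniformly in $L$. As $L\to\infty$, it tends to
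$$\varphi\,d(x\cdot\xi)X+2\varphi'\,\frac{(x\cdot\xi)^2}{|x|}\ \ge\ c\varphi .$$
Hence $\int\varphi\,d\nu=0$, and $S$ is compact.

Next, let $f\in C^1$ be such that $f|_S$ has a local maximum at $\rho\in S\cap O$. Subtracting $|\cdot-\rho|^2$, we may assume that the maximum is strict. Suppose that $df(\rho)X$ has a strict constant sign for $X\in F(\rho)$. Then the same holds at the nearby points of $\Gamma$. Take a $C^1$ function $\kappa$ which vanishes below $f(\rho)-\varepsilon$ and satisfies $\kappa'>0$ above this value. We multiply $\kappa(f)$ by a cutoff equal to $1$ near $\rho$. For small $\varepsilon$, the derivative of the cutoff does not contribute on $S$, and we obtain a test function $g$ with $\int dg\,X\,d\nu\ne0$. This is a contradiction.

The hypothesis of the viability theorem therefore holds for $F$ and for $-F$ on $S\cap O$. On $S\cap\overline B$, we replace $F$ by a large ball centered at $0$. We conclude that each point of $S\cap O$ lies on a generalized trajectory in $S$ which continues, in each time direction, either forever or until it reaches $\overline B$.

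In case (a), this gives $S\subset K=\emptyset$. In case (b), it gives $S\subset B(r_1)\setminus B$. In both cases $dG_0X\ge c'>0$ on $\operatorname{supp}\nu$. Let $0\le\chi\le1$ be a compactly supported function equal to $1$ on $\Gamma\cap\{|x|\le R_1\}$. By (3.1),
$$\ell(dG_0X)\ge c'\ell(\chi)+c\,\ell(1-\chi)>0 .$$
This contradiction proves (3.3).

Taking for $\varrho$ a projection of rank one, we see that $\{p,G\}\ge c$ on $\ker(p-E_0)$ outside $B$. By compactness, (3.2) follows on every compact set disjoint from $B$. For large $|\xi|$, the term $(p-E_0)^2$ dominates. For large $|x|$ and bounded $\xi$, we have $\{p,G\}=2\xi^2+o(1)$, while $(p-E_0)^2\ge c$ if $\xi$ is small. This proves (3.2). ∎

## 4. Proof of the absence of resonances

We denote by $H_h^2$ the semiclassical Sobolev space. The principal symbol of $P_\theta$ is
$$p_\theta=\big((1+i\theta\,{}^tb'(x))^{-1}\xi\big)^2+V(x+i\theta b(x))=p-i\theta\{p,G_0\}+O(\theta^2\langle\xi\rangle^2).$$

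### 4.1. Smooth potentials

We prove Theorem 1(a). Choose $b=0$ near $\operatorname{supp}\chi$, and take $g$ from Proposition 3.1(a). For $h\le\theta=O(h\log(1/h))$, put
$$\widetilde P=e^{-\theta g^w/h}P_\theta\,e^{\theta g^w/h}.$$
Since $g$ is scalar, the $j$-th iterated commutator of $g^w$ with $P_\theta$ is $O(h^j)$. The remainder in Taylor's formula at order $J$ is therefore $O(\theta^Je^{C\theta/h})$, which is $O(\theta^2)$ for large $J$. Thus
$$\widetilde P=P-i\theta\{p,G\}^w+O(\theta^2):\ H_h^2\to L^2 .$$

By (3.2) and the sharp Gårding inequality for systems,
$$\langle\{p,G\}^wu,u\rangle\ge c\|u\|^2-C\|(P-E_0)u\|^2-Ch\|u\|_{H^2_h}^2 .$$
We also have $\|u\|_{H_h^2}\le C(\|(P-E_0)u\|+\|u\|)$. Hence, for $z$ near $E_0$,
$$\|(P-E_0)u\|\le2\|(\widetilde P-z)u\|+C(\theta+|z-E_0|)\|u\|.$$
For $|z-E_0|$ and $h$ small, these inequalities give
$$-\operatorname{Im}\langle(\widetilde P-z)u,u\rangle\ge\Big(\frac{c\theta}2+\operatorname{Im}z\Big)\|u\|^2-C\theta\|(\widetilde P-z)u\|^2 .$$

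Take $\theta=h+C_1|\operatorname{Im}z|$ with $C_1$ large. Then $\theta\|u\|\le C\|(\widetilde P-z)u\|$. Since the index is zero, $P_\theta-z$ is invertible, and its inverse has norm at most $C\theta^{-1}e^{C\theta/h}$. Finally, $\chi(P-z)^{-1}\chi=\chi(P_\theta-z)^{-1}\chi$. This proves Theorem 1(a). ∎

### 4.2. Analytic potentials

Let $T:L^2(\mathbb R^d)\to L^2(\mathbb R^{2d})$ be the isometric FBI transform
$$Tu(x,\xi)=c_dh^{-3d/4}\int e^{i(x-y)\xi/h-(x-y)^2/2h}u(y)\,dy .$$
For a real $\psi\in C_0^\infty(\mathbb R^{2d})$, put $\|u\|_\psi=\|e^{\psi/h}Tu\|$. For fixed $h$, this norm is equivalent to the $L^2$ norm.

We use the following consequence of [Ma2, Theorem 3.5.1 and Corollary 3.5.3]. Let $a$ be bounded and holomorphic in a strip around $\mathbb R^{2d}$, and let $|\nabla\psi|$ be small compared with the width of the strip. Then

$$\|e^{\psi/h}T\operatorname{Op}_h(a)u-a_\psi e^{\psi/h}Tu\|\le Ch^{1/2}\|u\|_\psi,\tag{4.1}$$

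where $a_\psi(x,\xi)=a(x-\psi_x-i\psi_\xi,\ \xi-\psi_\xi+i\psi_x)$. Indeed, the two quoted results evaluate, modulo $O(h)\|u\|_\psi^2$, the terms in the square of the left-hand side. The estimate extends to matrices entry by entry.

From now on, $b(x)=x+e^{-x^2}q(x)$. The coefficients of $P_\theta$ are then bounded and holomorphic in a strip independent of $\theta$. We take $g$ from Proposition 3.1 and put $\psi=-\theta g$.

**Proposition 4.1.** *Let $\theta>0$ be fixed and small enough.*

*(a) In case (a) of Proposition 3.1, one has $\|u\|_\psi\le C\|(P_\theta-z)u\|_\psi$ for $z$ near $E_0$ and $h$ small.*

*(b) In case (b), suppose that $p_\theta-E_0$ is invertible on $B(r_1)\setminus\{\rho_0\}$. Let $\mathcal U\subset B(r_2)$ be a neighborhood of $\rho_0$. Then, for $z$ near $E_0$ and $h$ small,*
$$\|u\|_\psi\le C\big(\|(P_\theta-z)u\|_\psi+\|1_{\mathcal U}Tu\|\big).\tag{4.2}$$

*Proof.* The deformed symbol is
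$$\tilde p:=(p_\theta)_\psi=p+\theta\,\nabla g\cdot\nabla p-i\theta\{p,G\}+O(\theta^2\langle\xi\rangle^2),$$
and its second term is Hermitian. It is elliptic for large $\xi$. For bounded $\xi$, let $v$ be a unit vector, and put $\varepsilon=|(\tilde p-E_0)v|$. Then $|(p-E_0)v|\le\varepsilon+C\theta$. Wherever (3.2) holds, we obtain
$$\varepsilon\ge-\operatorname{Im}\langle(\tilde p-E_0)v,v\rangle\ge\theta\big(c-C(\varepsilon+C\theta)^2\big)-C\theta^2 .$$
Hence $\varepsilon\ge c\theta/2$ for small $\theta$. In case (b), we have $\tilde p=p_\theta$ on $B(r_2)$. So in both cases $\|(\tilde p-z)^{-1}\|\le C\langle\xi\rangle^{-2}$ outside $\mathcal U$ for $z$ near $E_0$, with $\mathcal U=\emptyset$ in case (a).

Put $u_1=(1-h^2\Delta)u$. We apply (4.1) to $u_1$ and the operator $(P_\theta-z)(1-h^2\Delta)^{-1}$, and obtain
$$\|1_{\mathcal U^c}e^{\psi/h}Tu_1\|\le C\|(P_\theta-z)u\|_\psi+Ch^{1/2}\|u_1\|_\psi .$$
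Applied to $(1-h^2\Delta)^{-1}$, the same estimate gives
$$\|1_{\mathcal U}Tu_1\|\le C\|1_{\mathcal U}Tu\|+Ch^{1/2}\|u_1\|_\psi,\qquad\|u\|_\psi\le C\|u_1\|_\psi .$$
The proposition follows. ∎

Part (a) shows that $P_\theta-z$ is injective in a fixed disc. This proves Theorem 1(b).

## 5. Proof of the asymptotics at the crossing level

### 5.1. Distortion in the normal directions

Choose orthonormal coordinates $x=(x',x'')\in\mathbb R^k\times\mathbb R^n$ in which $\Sigma=\{x'=\kappa(x'')\}$, with $\kappa=O(|x''|^2)$, and in which the Hessian of $\lambda$ is diagonal. The change of variables $y=(x'-\kappa(x''),x'')$ preserves the volume. Put
$$M_0=|y'|+|y''|^2,\qquad M=M_0+\xi^2,\qquad\lambda_2=\sum_j\omega_j^2(y''_j)^2 .$$
Then
$$V_\flat=E_0+A(y')+\lambda_2+O(|y|M_0).\tag{5.1}$$
We choose the polynomial $q$ so that
$$b(x)=(y',0)+O(|x|^3).\tag{5.2}$$

**Lemma 5.1.** *There is $r_1>0$ such that, on $B(r_1)$ and for every unit vector $v$,*
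$$\langle\{p,G_0\}v,v\rangle\ge cM-C|(p-E_0)v|.\tag{5.3}$$
*For small $\theta$, the matrix $p_\theta-E_0$ is invertible on $B(r_1)\setminus\{\rho_0\}$.*

*Proof.* Put $\varepsilon=|(p-E_0)v|$ and $\Phi^*v=(v_\flat,v_\perp)$. Near $\rho_0$ we have $|v_\perp|\le C\varepsilon$. Since $\{p,G_0\}=O(M)$, we may assume that $|v_\perp|\le1/2$. By (5.1),
$$|(A(y')+\xi^2+\lambda_2)v_\flat|\le\varepsilon+C|y|M .$$
As $|A(y')v_\flat|\ge c|y'|$, this implies $M\le C(\xi^2+\lambda_2+\varepsilon)$ for small $y$. By (5.2),
$$\langle\{p,G_0\}v,v\rangle=\langle(2|\xi'|^2-A(y'))v_\flat,v_\flat\rangle+O(|y|M+\varepsilon)\ge(\xi^2+\lambda_2)|v_\flat|^2-C(|y|M+\varepsilon).$$
This gives (5.3).

Near $\rho_0$ we have $b=O(M)$, so that $p_\theta=p-i\theta\{p,G_0\}+O(\theta^2M)$. If $(p_\theta-E_0)v=0$, then $\varepsilon\le C\theta M$. Taking the imaginary part of $\langle(p_\theta-E_0)v,v\rangle$, we obtain $c\theta M\le C\theta^2M$. For small $\theta$, this forces $M=0$. ∎

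Propositions 3.1(b) and 4.1(b) therefore apply. They provide $r_2$ and the weight $\psi=-\theta g$, which vanishes on $B(r_2)$.

We need one more condition on $\theta$. Let $\mathcal D$ be one of the operators $1$, $h^2\Delta$, $P_\theta$. The kernel of $T\mathcal DT^*$ is a Gaussian integral whose amplitude is holomorphic in a fixed strip. Shifting the contour in the direction of $\xi-\tilde\xi$, we bound this kernel at $(\rho,\tilde\rho)$ by $\exp(-c\min(|\rho-\tilde\rho|,|\rho-\tilde\rho|^2)/h)$, up to factors polynomial in $h^{-1}$, $\xi$, $\tilde\xi$ and $x-\tilde x$. Hence

$$\|1_{B(r_2/2)}T\mathcal DT^*1_{B(r_2)^c}\|+\|1_{B(r_2)^c}T\mathcal DT^*1_{B(r_2/2)}\|\le Ce^{-c_0/h},\tag{5.4}$$

with $c_0>0$ independent of $\theta$. We now fix $\theta$ so small that $\sup|\psi|\le c_0/2$.

### 5.2. The local model

Put $\Phi_\theta(x)=\Phi(x+i\theta b(x))$. Near $0$, we have

$$\Phi_\theta^{-1}P_\theta\Phi_\theta=\operatorname{diag}(P_\flat,P_\perp)+hL_1 .\tag{5.5}$$

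Here $P_\perp$ is the sum of $V_\perp(x+i\theta b)$ and of terms of order exactly two in $hD$. The operator $L_1$ is a first order semiclassical differential operator with bounded coefficients. Its coefficient of order zero is $O(|r_0(0)|+|y|+h)$.

By (5.2), the distortion sends $y$ to $((1+i\theta)y',y'')+O(|y|^3)$. So (5.1) gives

$$P_\flat=P_0+\sum_{|\beta|=2}O(|y|)(hD_y)^\beta+O(|y|M_0),\tag{5.6}$$

where, with $e^s=1+i\theta$,
$$P_0=E_0-e^{-2s}h^2\Delta_{y'}+e^sA(y')-h^2\Delta_{y''}+\lambda_2 .$$
After the scaling $y'=h^{2/3}Y'$, $y''=h^{1/2}Y''$, this becomes
$$P_0=E_0+h^{2/3}H_s\otimes1+h\,(1\otimes Q).$$
Here $Q$ is the self-adjoint harmonic oscillator with eigenvalues $\sum_j\omega_j(2\alpha_j+1)$, and $Q=0$ if $n=0$. Thus $\operatorname{Sp}P_0=\mathcal L_h$.

Let $\mathcal M$ be the set of $\mu\in\operatorname{Res}(H)$ such that $\mu+[0,\infty)$ meets the closed disc of radius $R$. It is finite by Theorem 3(a). Let $\Pi'$ be the Riesz projection of $H_s$ associated with $\mathcal M$. Put $\vartheta=\operatorname{Im}s$ and $\sigma_0=2R/\sin\vartheta$, and define
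$$\Pi=\Pi'\otimes1_{[0,\sigma_0]}(h^{1/3}Q),\qquad\Lambda=P_0|_{\operatorname{Ran}\Pi}.$$
The projection $\Pi$ has finite rank, is uniformly bounded, and commutes with $P_0$. We set
$$|||w|||=h^{2/3}\|w\|+\|h^2\Delta w\|+\|M_0w\|.$$

**Lemma 5.2.** *For $|z-E_0|\le Rh^{2/3}$,*
$$|||w|||\le C\big(\|(1-\Pi)(P_0-z)w\|+h^{2/3}\|\Pi w\|\big).\tag{5.7}$$
*For $\eta\in\operatorname{Ran}\Pi$, and for a cutoff $\varphi$ equal to $1$ near $0$ with small support,*
$$\|y^\alpha(hD)^\beta\eta\|\le C_{\alpha\beta}h^{(|\alpha|+|\beta|)/3}\|\eta\|,\tag{5.8}$$
$$\|(P_\flat-P_0)\varphi\eta\|\le Ch^{7/6}\|(1+Q)^{1/2}\eta\|\le C'h\|\eta\|.\tag{5.9}$$

*Proof.* Write $z=E_0+h^{2/3}\zeta$. On an eigenspace of $h^{1/3}Q$ with eigenvalue $\sigma$, the operator $h^{-2/3}(P_0-z)$ acts as $H_s+\sigma-\zeta$.

If $\sigma>\sigma_0$, then $\operatorname{Im}(e^{-i\vartheta}(\zeta-\sigma))\ge\frac12\sigma\sin\vartheta$. By (A.2), the inverse of this operator is $O(1/\sigma)$. If $\sigma\le\sigma_0$, then $\zeta-\sigma$ stays in a compact set which meets $\operatorname{Res}(H)$ only in $\mathcal M$. So the operator is uniformly invertible on $\operatorname{Ran}(1-\Pi')$.

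We combine these bounds with (A.1) and with the standard estimate $\|\Delta_{Y''}w\|+\||Y''|^2w\|\le C\|Qw\|$. This gives (5.7) on $\operatorname{Ran}(1-\Pi)$. On $\operatorname{Ran}\Pi$, it is clear.

The elements of $\operatorname{Ran}\Pi'$ are Schwartz functions. Hence, on $\operatorname{Ran}\Pi$, each factor $y'$ costs $h^{2/3}$ and each factor $hD_{y'}$ costs $h^{1/3}$. Each factor $y''$ or $hD_{y''}$ costs $h^{1/2}(1+Q)^{1/2}\le Ch^{1/3}$. This gives (5.8). By (5.6), each term of $P_\flat-P_0$ is the product of $|y|$ and a factor of size $h^{2/3}$, which gives (5.9). ∎

By (5.8), the unit vectors of $\operatorname{Ran}\Pi$ are uniformly microlocalized at $\rho_0$ modulo $O(h^\infty)$.

### 5.3. A Grushin problem

Let $r<r_2/2$ be small. Take $\chi\in C_0^\infty(B(r))$ equal to $1$ near $\rho_0$, and $\varphi\in C_0^\infty(\{|x|<2r\})$ equal to $1$ for $|x|\le r$. The operator $\hat\chi=T^*\chi T$ is pseudodifferential, with microsupport in $B(r)$.

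Put $u^0=T^*1_{B(r_2)}Tu$, so that $\|u^0\|\le\|u\|_\psi$. Let $\mathcal A$ be one of the operators $\hat\chi$, $h^2\Delta\hat\chi$, $P_\theta\hat\chi$, $\hat\chi P_\theta$, $[P_\theta,\hat\chi]$. By (5.4) and the choice of $\theta$,

$$\|\mathcal A(u-u^0)\|\le Ce^{-c_0/2h}\|u\|_\psi,\qquad\|\mathcal Au\|_\psi\le\|\mathcal Au\|+Ce^{-c_0/2h}\|u\|.\tag{5.10}$$

So the usual calculus in $L^2$ applies to these operators in spite of the weight. In particular,

$$\|\hat\chi u\|_{H^2_h}\le C\|u\|_\psi,\qquad\|[P_\theta,\varphi\hat\chi]u\|\le Ch\|u\|_\psi .\tag{5.11}$$

Define
$$Su=\Phi_\theta^{-1}\varphi\hat\chi u,\qquad R_+u=\Pi(Su)_\flat,\qquad R_-\eta=\hat\chi\varphi\,\Phi_\theta(\eta,0)\quad(\eta\in\operatorname{Ran}\Pi).$$
By (5.8) and (5.10), we have $\|R_-\eta\|_\psi\le C\|\eta\|$ and $SR_-\eta=(\eta,0)+O(h^\infty)\|\eta\|$.

**Proposition 5.3.** *Let $r$ be small enough. For $|z-E_0|\le Rh^{2/3}$ and $h$ small, the problem*
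$$(P_\theta-z)u+R_-u_-=f,\qquad R_+u=f_+\tag{5.12}$$
*has a unique solution $(u,u_-)\in H^2\times\operatorname{Ran}\Pi$ for every $(f,f_+)\in L^2\times\operatorname{Ran}\Pi$. It satisfies*
$$h^{2/3}\|u\|_\psi+\|u_-\|\le C\big(\|f\|_\psi+h^{2/3}\|f_+\|\big).\tag{5.13}$$

*Proof.* The problem is Fredholm of index zero, so it is enough to prove (5.13). Put
$$w=Su=(w_\flat,w_\perp),\qquad\mathcal E=\|f\|_\psi+h\|u\|_\psi+h\|u_-\|.$$
The constants denoted by $C_0$ do not depend on $r$. We apply $S$ to the first equation in (5.12). By (5.5) and (5.11),

$$\|(P_\flat-z)w_\flat+u_-\|+\|(P_\perp-z)w_\perp\|\le C\mathcal E .\tag{5.14}$$

Since $V_\perp(0)-E_0$ is invertible, we have $\|w_\perp\|\le C\mathcal E+C_0\|h^2\Delta w_\perp\|$. The function $w$ is microlocalized in $|\xi|\le r$, so that
$$\|h^2\Delta w_\perp\|\le4r^2\|w_\perp\|+O(h^\infty)\|u\|_\psi .$$
Hence $\|w_\perp\|\le C\mathcal E$ for small $r$.

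By (5.6), we have $\|(P_\flat-P_0)w_\flat\|\le C_0r|||w_\flat|||$. Moreover, $(1-\Pi)u_-=0$ and $\Pi w_\flat=f_+$. So (5.7) and (5.14) give
$$|||w_\flat|||\le C_0r|||w_\flat|||+C\mathcal E+Ch^{2/3}\|f_+\|.$$
We fix $r$ so that $C_0r\le1/2$. Using (5.14) again to estimate $u_-$, we obtain

$$h^{2/3}\|w\|+\|u_-\|\le C\big(\mathcal E+h^{2/3}\|f_+\|\big).\tag{5.15}$$

Finally, let $\mathcal U$ be a ball around $\rho_0$ such that $\chi=1$ near $\overline{\mathcal U}$. By (5.4) and the calculus in $L^2$,
$$\|1_{\mathcal U}Tu\|\le C\|w\|+O(h^\infty)\|u\|_\psi .$$
Then (4.2) gives $\|u\|_\psi\le C(\|f\|_\psi+\|u_-\|+\|w\|)$. We insert (5.15) and absorb the terms $h\|u\|_\psi$ and $h\|u_-\|$. This proves (5.13). ∎

Write $u_-=E_{-+}(z)f_+$ for the solution with $f=0$. The matrix $E_{-+}$ is holomorphic in $z$. The zeros of its determinant are the resonances, with their multiplicities [SZ2].

**Lemma 5.4.** *One has $E_{-+}(z)=z-\Lambda+\mathcal B(z)$ with $\|\mathcal B(z)\|\le Ch$. If $r_0(0)=0$, then*
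$$\|\mathcal B(z)\eta\|\le Ch^{7/6}\|(1+Q)^{1/2}\eta\|.\tag{5.16}$$

*Proof.* The pair $u=R_-\eta$, $u_-=(z-\Lambda)\eta$ solves (5.12) with
$$f=P_\theta R_-\eta-R_-\Lambda\eta,\qquad f_+=\eta+O(h^\infty)\|\eta\|.$$
The commutators with $\hat\chi$ and $\varphi$ contribute $O(h^\infty)\|\eta\|$ to $f$ in $L^2$, by (5.8). So (5.5) and (5.10) give
$$\|f\|_\psi\le C\|(P_\flat-P_0)\varphi\eta\|+Ch\|L_1(\varphi\eta,0)\|+O(h^\infty)\|\eta\|.$$
The first term is estimated in (5.9). The second is $O(h)\|\eta\|$ in general, and $O(h^{4/3})\|\eta\|$ if $r_0(0)=0$. We conclude by applying (5.13) to the difference between this pair and the solution with data $(0,\eta)$. ∎

### 5.4. End of the proof of Theorem 2

Let $J$ be the largest size of a Jordan block of $H_s$ on $\operatorname{Ran}\Pi'$ (with $J=1$ if $\Pi'=0$), and put $\delta=1/(3J)$. We use the basis of $\operatorname{Ran}\Pi$ formed by the products of Jordan vectors and Hermite functions. We rescale the vectors of each Jordan chain by successive powers of $h^\delta$.

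In the new basis, the nilpotent part of $\Lambda$ is $O(h^{2/3+\delta})$, and $\mathcal B$ is $O(h^{1-(J-1)\delta})=O(h^{2/3+\delta})$. Thus

$$E_{-+}(z)=z-\Lambda_0+\mathcal B_0(z),\qquad\|\mathcal B_0(z)\|\le\varepsilon:=Ch^{2/3+\delta},$$

where $\Lambda_0$ is diagonal. Its eigenvalues belong to $\mathcal L_h$, and they include all the points of $\mathcal L_h$ in the disc $|z-E_0|\le Rh^{2/3}$.

*Proof of (i).* The matrix $E_{-+}(z)$ is invertible when $\operatorname{dist}(z,\operatorname{Sp}\Lambda_0)>\varepsilon$. The eigenvalues of $\Lambda_0$ have imaginary parts $h^{2/3}\operatorname{Im}\mu$ with $\mu\in\mathcal M$. Since $\mathcal M$ is finite and lies in the open lower half-plane, (i) follows.

*Proof of (ii).* For $n=0$, it is enough to deform $\mathcal B_0$ to $0$ on the boundary of the rectangle. For $n\ge1$, the number of eigenvalues of $Q$ below $t\ge0$ is
$$\frac{t^n}{2^n\,n!\,\omega_1\cdots\omega_n}+O(1+t^{n-1}).$$
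Hence the number of eigenvalues of $\Lambda_0$ in $E_0+h^{2/3}\mathcal R$ is given by the formula in (ii). The number of those within $5\varepsilon$ of its boundary is $O(h^{\delta-n/3})$. Lemma B.1 concludes.

*Proof of (iii).* We may increase $R$ so that $|\mu|<R$, and we return to the original norm on $\operatorname{Ran}\Pi$. Let $|z-E_0-h^{2/3}\mu|\le Lh$, and put $\tau=\operatorname{dist}(z,\mathcal L_h)$.

On the part of $\operatorname{Ran}\Pi$ associated with $\mu$, the operator $\Lambda$ equals $E_0+h^{2/3}\mu+hQ$. There we have $\|(1+Q)^{1/2}(z-\Lambda)^{-1}\|\le C/\tau+C/h$. On the parts associated with the other points of $\mathcal M$, the hypothesis on the half-lines gives $\|(z-\Lambda)^{-1}\|\le Ch^{-2/3}$, while $(1+Q)^{1/2}\le Ch^{-1/6}$. By (5.16),
$$\|\mathcal B(z)(z-\Lambda)^{-1}\|\le Ch^{7/6}/\tau+Ch^{1/6}.$$
This is less than $1$ when $\tau\ge C_1h^{7/6}$, with $C_1$ large. The distinct points of $\mathcal L_h$ in the disc are at distance at least $ch$ from each other and from the boundary. Deforming $\mathcal B$ to $0$, we see that each disc of radius $C_1h^{7/6}$ around one of these points contains as many resonances as its multiplicity, and that there are no others. ∎

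## Appendix A. The linear model

In this appendix we write $x$ for $x'$. Let $\vartheta=\operatorname{Im}s\in(0,\pi/3)$. The eigenvalues $a$ of $A(x)$ are real and satisfy $|a|\ge c|x|$. Since $|e^{-3i\vartheta}\xi^2+a|\ge c(\xi^2+|a|)$, the operator $H_s$ is globally elliptic for the quasi-homogeneous weight $1+\xi^2+|x|$. It is therefore closed on $\{u\in H^2;\ |x|u\in L^2\}$, its generalized eigenfunctions are Schwartz functions, and

$$\|\Delta u\|+\||x|u\|\le C(\|H_su\|+\|u\|).\tag{A.1}$$

The operator $e^{-i\vartheta}H_s$ has non-positive imaginary part, and the opposite sign holds for its adjoint. Hence

$$\|(H_s-z)^{-1}\|\le1/\operatorname{Im}(e^{-i\vartheta}z)\qquad\text{when }\operatorname{Im}(e^{-i\vartheta}z)>0.\tag{A.2}$$

The resolvent is compact. Let $D_tu(x)=e^{kt/2}u(e^tx)$. The family $H_s$ is holomorphic of type (A), and $H_{s+t}=D_tH_sD_{-t}$ for real $t$. So the eigenvalues and their Jordan structure do not depend on $s$.

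*Proof of Theorem 3(a).* By (A.2), applied for all $\vartheta$, the set $\operatorname{Res}(H)$ lies in the closed sector $-2\pi/3\le\arg\mu\le0$. It remains to exclude real points. We use a Phragmén–Lindelöf argument of the kind introduced by Balslev and Simon for positive eigenvalues (see [RS, Section XIII.13]), but in the momentum variable.

By Nelson's commutator theorem, applied with the harmonic oscillator, $H$ is essentially self-adjoint on the Schwartz space. With (A.2), this shows that $(H_{i\vartheta}-z)^{-1}\to(H-z)^{-1}$ strongly as $\vartheta\to0$, for $z$ near $i$.

Let $f,g$ have compact spectral support for the generator of the group $D_t$. Such vectors are dense, and they form a core for each $D_{i\vartheta}$. The function $\langle(H_s-z)^{-1}D_sf,D_{\bar s}g\rangle$ is holomorphic in $s$ and invariant under real translations. It is therefore constant, and

$$\langle(H-z)^{-1}f,g\rangle=\langle(H_{i\vartheta}-z)^{-1}D_{i\vartheta}f,D_{-i\vartheta}g\rangle .\tag{A.3}$$

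By continuation, this holds for $\operatorname{Im}z>0$.

Suppose that $\mu\in\operatorname{Res}(H)$ is real, and fix $\vartheta\in(\pi/6,\pi/3)$. Let $\Pi_\mu$ be the corresponding Riesz projection of $H_{i\vartheta}$. Letting $z\to\mu$ vertically in (A.3), we see that the pole is simple and that
$$\langle1_{\{\mu\}}(H)f,g\rangle=\langle\Pi_\mu D_{i\vartheta}f,D_{-i\vartheta}g\rangle .$$
We can thus choose $f$ such that $u=1_{\{\mu\}}(H)f\ne0$. The identity shows that $u$ belongs to the domain of $D_{i\vartheta}$, and that $v=D_{i\vartheta}u$ is an eigenfunction of $H_{i\vartheta}$. Exchanging $f$ and $g$ and taking complex conjugates, we find that $u$ also belongs to the domain of $D_{-i\vartheta}$. Hence $D_su$ is bounded and continuous in the strip $|\operatorname{Im}s|\le\vartheta$, and holomorphic inside it.

We claim that $e^{c|\xi|^3}\hat v\in L^2$ for some $c>0$. Let $\phi=\min(c|\xi|^3,L)$. In the Fourier representation, conjugation by $e^{\phi}$ adds to $H_{i\vartheta}$ a multiplication operator bounded by $Cc\,\xi^2$. For small $c$, the estimate (A.1) then gives $\|\xi^2e^\phi\hat v\|\le C\|e^\phi\hat v\|$, uniformly in $L$. So $\|e^\phi\hat v\|$ is controlled by its part in a fixed ball, and the claim follows as $L\to\infty$.

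Now let $\hat g\in C_0^\infty(\mathbb R^k\setminus\{0\})$, and put $\Psi(s)=\langle D_su,g\rangle$. As $t\to-\infty$, the Fourier transform of $D_{-t}g$ is supported in $|\xi|\ge ce^{|t|}$. Hence
$$|\Psi(t+i\vartheta)|=|\langle v,D_{-t}g\rangle|\le C\exp(-c\,e^{3|t|}).$$
A bounded holomorphic function in the strip which is not identically zero satisfies
$$\int\log|\Psi(t+i\vartheta)|\,e^{-\pi|t|/(2\vartheta)}\,dt>-\infty .$$
Since $\pi/(2\vartheta)<3$, we conclude that $\Psi\equiv0$. Thus $u=0$, which is a contradiction. ∎

*Proof of Theorem 3(b).* We use a trace argument, as Nédélec did in [Ne1, Ne2]. Take $s=i\vartheta$, and let $\mathcal N(r)$ be the counting function. By (A.1), the singular values of $(H_s-i)^{-1}$ are $O(j^{-2/(3k)})$. Weyl's inequality then gives $\mathcal N(r)\le Cr^{3k/2}$ for $r\ge1$.

Let $l>3k/2$ be an integer. After the scaling $x\mapsto\tau x$, the operator $\tau^{-1}H_s-i$ is semiclassically elliptic with parameter $\tau^{-3/2}$. The standard trace formula [DS, Chapter 9] and Lidskii's theorem give, as $\tau\to\infty$,

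$$\sum_\mu(\mu-i\tau)^{-l}=(2\pi)^{-k}\tau^{3k/2-l}(I+o(1)),\tag{A.4}$$

where
$$I=\iint\operatorname{tr}\big(e^{-2i\vartheta}\xi^2+e^{i\vartheta}A(x)-i\big)^{-l}dx\,d\xi .$$

Let $k$ be even. For each eigenvalue $a$ of $A(x)$, the integral in $\xi$ is a fixed non-zero multiple of $(e^{i\vartheta}a-i)^{k/2-l}$. In polar coordinates $x=r\omega$, the integral in $r$ then gives a fixed non-zero multiple of $a(\omega)^{-k}$. So $I$ is a non-zero multiple of
$$\int_{\mathbb S^{k-1}}\operatorname{tr}A(\omega)^{-k}\,d\omega>0 .$$

We have $|\mu-i\tau|\ge c(|\mu|+\tau)$. By the upper bound on $\mathcal N$, the terms with $|\mu|>L\tau$ contribute at most $C(L\tau)^{3k/2-l}$ to (A.4). The other terms contribute at most $C\tau^{-l}\mathcal N(L\tau)$. For a large fixed $L$, we obtain $\mathcal N(L\tau)\ge c\tau^{3k/2}$. ∎

## Appendix B. A counting lemma

The following is a variant of the comparison theorem of Markus and Matsaev [MM].

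**Lemma B.1.** *Let $\Lambda_0$ be a diagonal matrix whose eigenvalues lie on at most $J$ horizontal lines. Let $\mathcal R$ be a closed rectangle with sides longer than $20\varepsilon$, whose horizontal sides are at distance at least $10\varepsilon$ from these lines. Let $\mathcal B$ be holomorphic, with $\|\mathcal B\|\le\varepsilon$, in the $3\varepsilon$-neighborhood of $\mathcal R$. Then the number of zeros of $\det(z-\Lambda_0+\mathcal B(z))$ in $\mathcal R$ differs from the number of eigenvalues of $\Lambda_0$ in $\mathcal R$ by at most $C_J\,l$. Here $l$ is the number of eigenvalues within $5\varepsilon$ of $\partial\mathcal R$.*

*Proof.* Moving the vertical sides slightly outward, we may assume that they contain no zero and no eigenvalue. We move each eigenvalue within $4\varepsilon$ of a vertical side horizontally away from that side, until its distance is $4\varepsilon$. This gives a diagonal matrix $\Lambda_1$ with as many eigenvalues in $\mathcal R$ as $\Lambda_0$. The difference $\Lambda_1-\Lambda_0$ has rank at most $l$ and norm at most $4\varepsilon$.

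For $z$ within $2\varepsilon$ of $\partial\mathcal R$ and $0\le t\le1$, we have $\|(z-\Lambda_1+t\mathcal B)^{-1}\|\le1/\varepsilon$. Hence $\det(z-\Lambda_1+\mathcal B)$ has as many zeros in $\mathcal R$ as $\Lambda_0$ has eigenvalues. It remains to bound the variation along $\partial\mathcal R$ of the argument of
$$D(z)=\det\big(1+(\Lambda_1-\Lambda_0)(z-\Lambda_1+\mathcal B(z))^{-1}\big).$$

We have $|D|\le5^l$ within $2\varepsilon$ of $\partial\mathcal R$. At distance at least $9\varepsilon$ from the lines, the matrix added to the identity has norm at most $1/2$. There $|D|\ge2^{-l}$, and the argument of $D$ has a continuous determination bounded by $\pi l/6$.

The rest of $\partial\mathcal R$ consists of at most $2J$ segments of length $O_J(\varepsilon)$, and $|D|\ge2^{-l}$ at their endpoints. On each segment, the variation of the argument is bounded in terms of the number of zeros of $\operatorname{Re}(e^{i\gamma}D)$, where the constant $\gamma$ makes $e^{i\gamma}D$ positive at one endpoint. This real part extends holomorphically to the $2\varepsilon$-neighborhood of the segment by reflection, and it is bounded there by $5^l$. Jensen's formula bounds the number of its zeros by $O_J(l)$. ∎

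## References

[ADF] M. Assal, M. Dimassi, S. Fujiié, *Semiclassical trace formula and spectral shift function for systems via a stationary approach*, Int. Math. Res. Not. (2019), 1227–1264.

[AFH1] M. Assal, S. Fujiié, K. Higuchi, *Semiclassical resonance asymptotics for systems with degenerate crossings of classical trajectories*, Int. Math. Res. Not. (2024), 6879–6905.

[AFH2] M. Assal, S. Fujiié, K. Higuchi, *Transition of the semiclassical resonance widths across a tangential crossing energy-level*, arXiv:2402.19219.

[As] M. Assal, *Resolvent estimates and resonance free domains for Schrödinger operators with matrix-valued potentials*, arXiv:2009.03867.

[Au] J.-P. Aubin, *Viability Theory*, Birkhäuser, 1991.

[BCD] P. Briet, J.-M. Combes, P. Duclos, *On the location of resonances for Schrödinger operators in the semiclassical limit II*, Comm. Partial Differential Equations 12 (1987).

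[DFJ] T. Duyckaerts, C. Fermanian Kammerer, T. Jecko, *Degenerated codimension 1 crossings and resolvent estimates*, Asymptot. Anal. 65 (2009).

[DS] M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.

[FLN] S. Fujiié, C. Lasser, L. Nédélec, *Semiclassical resonances for a two-level Schrödinger operator with a conical intersection*, Asymptot. Anal. 65 (2009).

[FMW1] S. Fujiié, A. Martinez, T. Watanabe, *Molecular predissociation resonances near an energy-level crossing I: Elliptic interaction*, J. Differential Equations 260 (2016), 4051–4085.

[FMW2] S. Fujiié, A. Martinez, T. Watanabe, *Widths of resonances above an energy-level crossing*, J. Funct. Anal. 280 (2021).

[FR] C. Fermanian Kammerer, V. Rousse, *Resolvent estimates and matrix-valued Schrödinger operator with eigenvalue crossings; application to Strichartz estimates*, Comm. Partial Differential Equations 33 (2008).

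[GM] A. Grigis, A. Martinez, *Resonance widths for the molecular predissociation*, Anal. PDE 7 (2014), 1027–1055.

[Hi] K. Higuchi, *Resonance free domain for a system of Schrödinger operators with energy-level crossings*, arXiv:1912.10180; *Résonances semiclassiques engendrées par des croisements de trajectoires classiques*, arXiv:2108.03420.

[HS] B. Helffer, J. Sjöstrand, *Résonances en limite semi-classique*, Mém. Soc. Math. France 24–25 (1986).

[Hu] W. Hunziker, *Distortion analyticity and molecular resonance curves*, Ann. Inst. H. Poincaré Phys. Théor. 45 (1986).

[Iv] V. Ivrii, *Microlocal Analysis and Precise Spectral Asymptotics*, Springer, 1998.

[Je] T. Jecko, *Non-trapping condition for semiclassical Schrödinger operators with matrix-valued potentials*, Math. Phys. Electron. J. 11 (2005).

[Ma1] A. Martinez, *Resonance free domains for non globally analytic potentials*, Ann. Henri Poincaré 3 (2002), 739–756.

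[Ma2] A. Martinez, *An Introduction to Semiclassical and Microlocal Analysis*, Springer, 2002.

[MM] A. S. Markus, V. I. Matsaev, *Comparison theorems for spectra of linear operators and spectral asymptotics*, Trudy Moskov. Mat. Obshch. 45 (1982).

[MS] A. Martinez, V. Sordoni, *Widths of highly excited resonances in multidimensional molecular predissociation*, arXiv:1806.07142.

[Ne1] L. Nédélec, *Resonances for matrix Schrödinger operators*, Duke Math. J. 106 (2001).

[Ne2] L. Nédélec, *Existence of resonances for matrix Schrödinger operators*, Asymptot. Anal. 35 (2003).

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978.

[Sj] J. Sjöstrand, *Semiclassical resonances generated by non-degenerate critical points*, Lecture Notes in Math. 1256, Springer, 1987.

[Su] D. Sullivan, *Cycles for the dynamical study of foliated manifolds and complex manifolds*, Invent. Math. 36 (1976).

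[SZ1] J. Sjöstrand, M. Zworski, *Fractal upper bounds on the density of semiclassical resonances*, Duke Math. J. 137 (2007).

[SZ2] J. Sjöstrand, M. Zworski, *Elementary linear algebra for advanced spectral problems*, Ann. Inst. Fourier 57 (2007).
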